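# A sharp threshold for excursion decompositions of imaginary chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alcalde López and Sepúlveda decomposed $:\!\sin\alpha\phi\!:$ and $:\!\cos\alpha\phi\!:$, for a planar Gaussian free field $\phi$ and $\alpha<1$, into positive measures with independent signs. We construct the decomposition at the endpoint $\alpha=1$, where the excursions are the loops of a nested CLE$_4$. For all $\alpha\le1$ we obtain the optimal Sobolev exponent and show that the signs are also independent of the conjugate field. For $1<\alpha<\sqrt2$ we show that no decomposition with this independence exists, whatever the geometry of the supports.

## 1. Introduction

Let $D$ be a bounded simply connected domain. Let $\phi$ be the zero-boundary Gaussian free field (GFF) in $D$, with covariance $G_D(z,w)=-\log|z-w|+\log \mathrm{CR}(z,D)+o(1)$, where CR is the conformal radius. For $0<\alpha<\sqrt2$ and $b\in\mathbb R$, write
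$$X+\mathrm iY=\ :\!e^{\mathrm i\alpha(\phi+b)}\!:\ .$$
For $b=0$ we have $Y=\ :\!\sin\alpha\phi\!:$. The range $0<b<\pi/\alpha$ gives the fields $Y=\ :\!\cos(\alpha\phi+u)\!:$ with $|u|<\pi/2$.

### Previous results

Alcalde López and Sepúlveda [AS, Theorem 1.2] proved that, for $0<\alpha<1$ and $0\le b<\pi/\alpha$,
$$Y=\mu_0+\sum_{k\ge1}\xi_k\mu_k. \tag{1}$$
The $\xi_k$ are i.i.d. symmetric signs. The $\mu_k$ are positive measures, each determined by its support, and the supports are connected, pairwise disjoint and locally finite. Everything is a function of $\phi$, and the series converges in $H^s$ for $s<-1$. The case $\alpha=1/\sqrt2$ is the XOR-Ising field.

They leave three problems open.

1. They expect (1) at $\alpha=1$, where their thinness argument fails [AS, Remark 3.3].
2. They conjecture that there is no decomposition for $1<\alpha<\sqrt2$ [AS, §1.1].
3. They expect that neither the sine nor the cosine alone determines $\phi$ [AS, Remark 9.7]. Aru and Junnila [AJ] had noted that local reconstruction is impossible.

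Later related work includes [AL] on $\alpha=1/2$, [CGS] on the Ising magnetisation, and [O] on Ashkin–Teller currents, which correspond to $\alpha<\sqrt3/2$. I know of no earlier result on (1) for $\alpha\ge1$.

### New results

**Definition.** A *compatible decomposition* of $Y$ consists of random positive Radon measures $(\mu_k)_{k\ge0}$ on $D$ and i.i.d. symmetric signs $(\xi_k)_{k\ge1}$, possibly on an enlarged probability space, such that:

- (1) holds in probability against every $f\in C_c^\infty(D)$;
- the signs are independent of the pair $((\mu_k)_k,X)$.

Independence from $X$ says that flipping signs is a symmetry of the complex field $X+\mathrm iY$. Its lattice analogue holds in the double random current coupling of [DLQ]. The definition imposes no geometric, Markov or measurability condition.

**Theorem A.** *Let $0<\alpha\le1$ and $0\le b<\pi/\alpha$. Then $Y$ has a compatible decomposition that is a function of $\phi$, with $\mu_0=0$ if $b=0$, and the following hold.*

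*(a) The $\mu_k$ are carried by pairwise disjoint connected compact sets $C_k$, which form a locally finite family.*

*(b) $\mathbb E\sum_{k\ge1}\mu_k(D)^2<\infty$. For every $s<-\alpha^2/2$, the series $\sum_{k\ge1}\xi_k\mu_k$ converges in $H^s(\mathbb C)$, almost surely and in mean square, in any order chosen independently of the signs.*

*(c) If $\alpha=1$, the $C_k$ with $k\ge1$ are the loops of nested CLE$_4$'s in the components of $D\setminus C_0$. The support of $\mu_k$ is exactly $C_k$. If $O_k$ is the inside of $C_k$, then, in probability,*
$$\mu_k(f)=\lim_{\beta\uparrow1}\ \pi(1-\beta)\int_{O_k}f(z)\,\mathrm{CR}(z,O_k)^{-\beta^2/2}\,dz .$$

Thus [AS, Theorem 1.2] extends to $\alpha=1$. For $\alpha<1$ the decomposition is theirs, and what is new is compatibility and the exponent. The exponent is optimal in mean square: since $\mathbb E\,Y(z)Y(w)\sim\frac12|z-w|^{-\alpha^2}$, the local $H^{-\alpha^2/2}$ norms of $Y$ have infinite second moment.

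**Theorem B.** *If $1<\alpha<\sqrt2$, then $Y$ has no compatible decomposition, for any $D$ and any $b\in\mathbb R$.*

So compatible decompositions of the sine and the cosine exist **if and only if $\alpha\le1$**. This proves the conjecture of [AS] for compatible decompositions, a class that contains theirs. They state the conjecture without independence from $X$, and I do not rule out decompositions whose signs depend on $X$.

**Theorem C.** *For all $0<\alpha<\sqrt2$ and $u\in\mathbb R$, the conditional law of $\phi$ given $:\!\cos(\alpha\phi+u)\!:$ is almost surely non-atomic.*

Sections 3 and 4 prove Theorems A and C. Locality of the chaos forces it to be affine in the signs, which removes the need to prove thinness of the CLE$_4$ carpet.

For Theorem B we use that compatibility survives reweighting by $e^{X(g)}$. We show that strong reweighting pins the field (Section 5). Pinning it on a chessboard produces a six-vertex model (Section 6). When $\alpha>1$, that model cannot be generated by independent signs (Section 7).

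## 2. Standard facts

Fix a smooth radial probability density $\rho$ supported in the unit disc. Put $\varphi_\varepsilon=\varphi*\rho_\varepsilon$ and
$$Z_\varepsilon=\exp\Big(\tfrac{\beta^2}2\iint\rho_\varepsilon(z)\rho_\varepsilon(w)\log\tfrac1{|z-w|}\,dz\,dw\Big)=c_\beta\,\varepsilon^{-\beta^2/2}.$$
Let $\varphi$ be a Gaussian field with covariance $-\log|z-w|$ plus a smooth function, and let $0<\beta<\sqrt2$.

**(F1)** [JSW] For $f\in C_c^\infty$, the variables $V_\varepsilon(f)=Z_\varepsilon\int fe^{\mathrm i\beta\varphi_\varepsilon}$ converge in $L^2$ and define a random distribution $V=\ :\!e^{\mathrm i\beta\varphi}\!:$. By the two-point formula, $V(f)$ is $L^2$-continuous in $\beta$. Moreover $\sup_\varepsilon\mathbb Ee^{|V_\varepsilon(f)|}<\infty$.

The last bound goes back to [F]. It follows from $\mathbb E|V(f)|^{2n}\le C^nn^{\beta^2n/2}$ [JSW, Theorem 3.12]. Indeed, by Jensen's inequality, each mollified integrand in the moment formula is at most a constant to the power $n$ times an average of unmollified ones.

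**(F2)** [AJ, Theorem 1] On any disc, $\nabla\varphi$ is a measurable function of the restriction of $V$ to that disc.

**(F3)** [ASW, ArS] For $a,a'>0$ with $a+a'\ge\pi$, the two-valued set $\mathbb A_{-a,a'}(\phi)\supset\partial D$ is a connected compact set determined by $\phi$, with zero area in $D$. Its complementary components in $D$, called *holes*, carry labels in $\{-a,a'\}$. Given the set and the labels, $\phi$ is the label function plus independent zero-boundary GFFs in the holes. Further:

- The variable $\log\mathrm{CR}(z,D)-\log\mathrm{CR}(z,D\setminus\mathbb A_{-a,a'})$ has the law of the Brownian exit time from $(-a,a')$. Hence, for $s<\pi^2/(2(a+a')^2)$,
$$\mathbb E\,\mathrm{CR}(z,D\setminus\mathbb A_{-a,a'})^{-s}=c\,\mathrm{CR}(z,D)^{-s},\qquad c=c(a,a',s)<\infty. \tag{2}$$
- $\mathbb A_{-\pi,\pi}$ is a CLE$_4$ carpet. Its holes are Jordan domains with disjoint closures contained in $D$. Given the set, the labels are i.i.d. and symmetric.
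- $\mathbb A_{-\pi,\pi}$ is obtained by iterating $\mathbb A_{-\pi/2,\pi/2}$ in every hole whose accumulated label is not $\pm\pi$. Each of its holes appears after finitely many steps.

We also need a mollified form of a bound from [AS, §4].

**Lemma 1.** *Let $\phi^O$ be a zero-boundary GFF in a bounded open set $O$ with simply connected components. Let $\beta\le1$ and $\theta\in\mathbb R$. At points $z,w$ at distance more than $\varepsilon$ from $\partial O$, the covariance of $Z_\varepsilon\cos(\beta\phi^O_\varepsilon+\theta)$ lies in $[0,\frac12|z-w|^{-\beta^2}]$.*

*Proof.* We may assume $O$ is connected. Put $r=\mathrm{CR}(z,O)\mathrm{CR}(w,O)$, and let $F$ be the normalised Riemann map centred at $z$. The classical bound $|g'(\zeta)|\ge1-|\zeta|^{-2}$ for the univalent function $g(\zeta)=1/F(1/\zeta)$ reads
$$2\sinh G_O(z,w)\le \sqrt r/|z-w|. \tag{3}$$
The covariance $G_\varepsilon$ of $\phi_\varepsilon^O$ lies in $[0,G_O]$ by superharmonicity. The covariance in the statement is
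$$r^{-\beta^2/2}\big[\cos^2\theta\,(\cosh\beta^2G_\varepsilon-1)+\sin^2\theta\,\sinh\beta^2G_\varepsilon\big]\le r^{-\beta^2/2}\sinh\beta^2G_O .$$
Now use (3) and the inequality $2\sinh(\beta^2x)\le(2\sinh x)^{\beta^2}$ for $x\ge0$. ∎

## 3. The chaos is affine in the signs

In this section $0<\alpha<\sqrt2$. Fix a multiple $j$ of $\pi/\alpha$ with $j\ge\pi$, and let $0\le b<j$. Take an independent symmetric sign $\eta_0$ and put $\Phi=\eta_0(\phi+b)$. The chaos of $\Phi$ is $V=X+\mathrm i\eta_0Y$.

Following the exploration of [AS, §3], we build sets $C_k,U_k$ and signs $\eta_k$ in generations. Let $\mathcal F_n$ be generated by those of generation at most $n$. We maintain the identity
$$\Phi=j\sum_{\mathrm{gen}(k)\le n}\eta_k\mathbf 1_{U_k}+\phi^{D_n}, \tag{4}$$
where, given $\mathcal F_n$, the field $\phi^{D_n}$ is a zero-boundary GFF in an open set $D_n$.

*Generation 0.* If $b=0$, put $C_0=\partial D$ and $U_0=\emptyset$. Otherwise put $C_0=\mathbb A_{-b,j-b}(\phi)$, and let $U_0$ be the union of the holes labelled $j-b$. Set $D_0=D\setminus C_0$.

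*Generation $n+1$.* Explore $\mathbb A_{-\pi,\pi}(\phi^{D_n})$ in each component of $D_n$. Call its holes $O_k$, their labels $\eta_k\pi$, and the zero-boundary fields in them $\phi^{O_k}$.

- If $j=\pi$, put $C_k=\partial O_k$ and $U_k=O_k$.
- If $j>\pi$, put $C_k=\mathbb A_{-\pi,j-\pi}(\eta_k\phi^{O_k})$, and let $U_k$ be the union of its holes labelled $j-\pi$.

Set $D_{n+1}=\bigcup_k(O_k\setminus C_k)$, the union being over the new indices. Enumerate each generation by a rule that uses only the sets.

The $C_k$ are connected, compact and pairwise disjoint. Given $\mathcal F_n$, the law of the new sets depends only on $D_n$. The new signs are i.i.d. and independent of the new sets, because the GFF is symmetric. So all the $\eta_k$ are i.i.d. and independent of $\mathcal G=\sigma((C_k,U_k)_k)$.

By (F3), $\mathrm{CR}(z,D_n)\to0$ almost surely. By (3) and dominated convergence, $\phi^{D_n}(f)\to0$ in $L^2$. Hence $\Phi$ is a function of the sets and the signs, through (4). The map $\tau_k$ that reverses $\eta_k$ alone preserves the probability measure, and
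$$\Phi\circ\tau_k=\Phi-2j\eta_k\mathbf 1_{U_k}. \tag{5}$$
Write $\Delta_kF=\frac12(F-F\circ\tau_k)$.

**Proposition 2.** *The field $X$ is $\mathcal G$-measurable. Each $T_k=\eta_k\Delta_k\operatorname{Im}V$ is a $\mathcal G$-measurable distribution supported in $C_k$, and $\eta_0Y(f)=\sum_{k\ge0}\eta_kT_k(f)$ in $L^2$.*

*Proof.* The function $\mathbf 1_{U_k}$ is locally constant off $C_k$, and $e^{2\mathrm i\alpha j}=1$. So if $\operatorname{supp}f$ misses $C_k$, then (5) leaves $V_\varepsilon(f)$ unchanged for small $\varepsilon$. Thus $\Delta_kV(f)=0$ on this $\mathcal G$-measurable event.

Let $k\ne l$. Split $f$ by a partition of unity into pieces whose supports have diameter less than $\delta$. On the event $\operatorname{dist}(C_k,C_l)>\delta$, each piece misses one of the two sets, so it is annihilated by $\Delta_k\Delta_l=\Delta_l\Delta_k$. Letting $\delta\to0$ gives $\Delta_k\Delta_lV(f)=0$ almost surely.

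Expand $V(f)$ in $L^2$ in the products $\prod_{k\in S}\eta_k$, with $\mathcal G$-measurable coefficients. The operator $\Delta_k\Delta_l$ projects onto the terms with $k,l\in S$, so only terms with $|S|\le1$ occur.

Reversing all signs sends $\Phi$ to $-\Phi$ and $V$ to $\overline V$. So the real part has only the constant term, and the imaginary part has only linear terms. ∎

**Proof of Theorem C.** Take $j=2\pi/\alpha$, choose $b\in[0,j)$ with $\alpha b\equiv u \pmod{2\pi}$, and condition on $\eta_0=1$. The signs $(\eta_k)_{k\ge1}$ are functions of $\phi$ and are i.i.d. given $\mathcal G$. So the law of $\phi$ given $\mathcal G$ has no atoms. Since $X$ is $\mathcal G$-measurable, the law of $\phi$ given $X$ is a mixture of such laws. ∎

## 4. Proof of Theorem A

Let $\alpha\le1$ and $j=\pi/\alpha$.

**Lemma 3.** *For $0<s<\alpha^2/2$, the function $\operatorname{dist}(\cdot,C_k)^{-s}$ is almost surely locally integrable in $D$. In particular, within any compact subset of $D$, the $\varepsilon$-neighbourhood of $C_k$ has area $o(\varepsilon^s)$.*

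*Proof.* For $k=0$, use (2) and Koebe's theorem.

For $k\ge1$, let $O$ be the component in which $O_k$ was explored. For some $m$, the curve $\partial O_k$ lies in the $m$-th iterate $A_m$ of $\mathbb A_{-\pi/2,\pi/2}$ in $O$. Since $s<1/2$, applying (2) $m$ times shows that $\operatorname{dist}(\cdot,A_m)^{-s}$ is almost surely locally integrable in $O$, for every $m$. As $\overline{O_k}\subset O$, it follows that $\operatorname{dist}(\cdot,\partial O_k)^{-s}$ is integrable on $D$.

If $j>\pi$, apply (2) once more inside $O_k$, conditionally on $O_k$. ∎

**Positivity.** Fix $k$, of generation $n$, and $f\in C_c^\infty(D)$. Let $\beta<\alpha$, and define $T_k^\beta$ like $T_k$, with the same sets and signs but with the chaos of parameter $\beta$. Put $\Psi=\Phi-j\eta_k\mathbf 1_{U_k}$. By (5),
$$T_k^\beta(f)=\lim_{\varepsilon\to0}Z_\varepsilon\int f\,\cos(\beta\Psi_\varepsilon)\,\sin\big(\beta j(\mathbf 1_{U_k})_\varepsilon\big)$$
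in probability. By Lemma 3 with $s=\beta^2/2$, the $\varepsilon$-neighbourhood of $C_k$ contributes $o(1)$.

On $U_k$ we have $\Psi=h_k+\phi^{D_n}$, where $h_k=j\sum_{l:\,C_k\subset U_l}\eta_l$. Therefore $T_k^\beta(f)=\sin(\beta j)\lim I_\varepsilon$, with
$$I_\varepsilon=Z_\varepsilon\int_{U_k\cap\{\operatorname{dist}(\cdot,C_k)>\varepsilon\}}f\,\cos\beta(h_k+\phi^{D_n}_\varepsilon).$$
By Lemma 3, almost surely
$$\mathbb E[I_\varepsilon\mid\mathcal F_n]\to\cos(\beta h_k)\int_{U_k}f\,\mathrm{CR}(\cdot,U_k)^{-\beta^2/2}.$$
By Lemma 1, $\operatorname{Var}(I_\varepsilon\mid\mathcal F_n)\le C_f$ for a deterministic constant independent of $\varepsilon$ and $\beta$. Fatou's lemma gives
$$\mathbb E\Big(T_k^\beta(f)-\cos(\beta h_k)\sin(\beta j)\int_{U_k}f\,\mathrm{CR}(\cdot,U_k)^{-\beta^2/2}\Big)^2\le C_f\sin^2(\beta j).$$

Now let $\beta\uparrow\alpha$. The right side tends to $0$, and $T_k^\beta(f)\to T_k(f)$ in $L^2$ by (F1). Also $\cos(\beta h_k)\to(-1)^{d_k}$, where $d_k=\#\{l:C_k\subset U_l\}$ is $\mathcal G$-measurable. Hence, in probability,
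$$\mu_k(f):=(-1)^{d_k}T_k(f)=\lim_{\beta\uparrow\alpha}\ \sin\frac{\pi\beta}\alpha\int_{U_k}f\,\mathrm{CR}(\cdot,U_k)^{-\beta^2/2}. \tag{6}$$
So $\mu_k$ is a positive distribution, hence a Radon measure, and it is carried by $C_k$.

Put $\xi_k=(-1)^{d_k}\eta_k$ and condition on $\eta_0=1$. All objects are then functions of $\phi$. By Proposition 2 they form a compatible decomposition.

**Part (a).** Only local finiteness remains. It concerns the sets alone and is known. For $\alpha<1$ it is [AS, Proposition 6.1]. For $\alpha=1$ it is local finiteness of nested CLE$_4$ ([APP, Lemma 2.1], [AS, Remark 6.3]). When $b>0$ one also uses local finiteness of the holes of $C_0$ [AS, Proposition 2.5].

**Part (b).** Orthogonality gives $\sum_{k\ge1}\mathbb E|\mu_k(f)|^2\le\operatorname{Var}Y(f)$ for complex $f\in C_c^\infty(D)$.

It suffices to treat $-1<s<-\alpha^2/2$. Take $f(z)=\chi(z)e^{\mathrm ip\cdot z}$ with a cutoff $0\le\chi\le1$, and integrate against $(1+|p|^2)^s\,dp$. The associated Bessel kernel is positive and $O(|z|^{-2s-2})$. By Lemma 1,
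$$\mathbb E\sum_{k\ge1}\|\chi\mu_k\|_{H^s}^2\le C\iint_{D\times D}|z-w|^{-2s-2-\alpha^2}\,dz\,dw<\infty .$$
Each $C_k$ with $k\ge1$ is compact in $D$, so Fatou's lemma removes $\chi$. Testing against a smooth function equal to $1$ on $D$ then bounds $\mathbb E\sum\mu_k(D)^2$.

Given the sets and the order, the partial sums form an $L^2$-bounded martingale in $H^s(\mathbb C)$. They converge almost surely and in mean square. By orthogonality, the limit does not depend on the order.

**Part (c).** The formula is (6), and it shows that $\mu_k$ is a function of $C_k$. The same is true of $\mu_0=\mathbb E[Y\mid\mathcal F_0]$, by [SSV, Proposition 6.1].

For the support, let $B$ be a rational disc with $\overline B\subset D$. The law of $\Phi|_B$ is absolutely continuous with respect to that of $\phi|_B$. By (F2), one measurable map sends $V|_B$ to $\nabla\Phi|_B$, both before and after applying $\tau_k$.

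If $\mu_k(B)=0$, then $\tau_k$ does not change $V|_B$. By (5), $\mathbf 1_{O_k}$ is then almost everywhere constant on $B$. So $B$ misses the Jordan curve $C_k$. ∎

## 5. Strong reweighting pins the field

From now on $j=\pi/\alpha$ and $\|v\|_\nabla^2=\frac1{2\pi}\int|\nabla v|^2$. In this section $0<\alpha<\sqrt2$ is arbitrary.

Let $K_1,\dots,K_m$ be connected Lipschitz open sets with disjoint closures in $D$. Put $K=\bigcup K_i$ and $\Omega=D\setminus\overline K$. For $t\in\mathbb R^m$, let $u_t\in H_0^1(D)$ equal $t_i$ on $K_i$ and be harmonic in $\Omega$. We have an orthogonal splitting and a corresponding sum of independent fields:
$$H_0^1(D)=H_0^1(\Omega)\oplus\{u_t\}\oplus\mathcal N,\qquad \phi=\phi^\Omega+u_t+\phi^{\mathcal N}.$$
The first two spaces together consist of the functions with zero gradient on $K$. The field $\phi^{\mathcal N}$ is harmonic in $\Omega$.

**Theorem D.** *Let $p_i\in\{0,1\}$. Let $0\le g_n\in C_c^\infty(K)$ tend to $\infty$ locally uniformly on $K$. Reweight the law of $\phi$ by $\exp X\big(\sum_i(-1)^{p_i}g_n\mathbf 1_{K_i}\big)$. Then $\phi^\Omega$ remains a GFF independent of $(t,\phi^{\mathcal N})$. As $n\to\infty$:*

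- *$\phi^{\mathcal N}\to0$ in probability, against test functions and in $L^2_{\rm loc}(\Omega)$;*
- *$t$ converges in law to the measure on $\prod_i(jp_i-b+2j\mathbb Z)$ with weights proportional to $e^{-\|u_t\|_\nabla^2/2}$.*

This is a qualitative form of Debye screening. Exponential screening was proved by Yang [Y] at high temperature and small activity. We need all $\alpha<\sqrt2$, but no rate.

### 5.1 Correlation inequalities

The next lemma is due to Ginibre [G] and Fröhlich–Park [FP]. See also [RS].

**Lemma 4.** *Let $(\gamma_0,\dots,\gamma_r)$ be a centred Gaussian vector. Let $\langle\cdot\rangle$ be its law reweighted by $\exp\sum a_i\cos\gamma_i$, with $a_i\ge0$.*

*(i) If the $a_i$ increase or the covariance matrix decreases, then $\langle\cos\gamma_0\rangle$ increases, while $\langle\cosh\gamma_0\rangle$ and $\langle\gamma_0^2\rangle$ decrease.*

*(ii) If $S,S'$ are independent copies of $\gamma_0$ under $\langle\cdot\rangle$, then $\mathbb E\,A(S+S')A(S-S')\ge0$ for every real continuous $A$ of polynomial growth.*

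*Proof.* Take two copies $\gamma,\gamma'$ and put $\gamma^\pm=(\gamma\pm\gamma')/2$. Before reweighting, $\gamma^+$ and $\gamma^-$ are i.i.d. The joint weight is $\exp\big(2\sum a_i\cos\gamma_i^+\cos\gamma_i^-\big)$. Expanding it writes the mean of any $F(\gamma^+)F(\gamma^-)$ as a sum of squares. This gives (ii).

For linear forms $x$, we have
$$\cos x-\cos x'=-2\sin x^+\sin x^-,\quad \cosh x-\cosh x'=2\sinh x^+\sinh x^-,\quad x^2-x'^2=4x^+x^-.$$
So any two observables of the types $\cos x$, $-\cosh x$, $-x^2$ have nonnegative covariance. Decreasing a nondegenerate covariance matrix multiplies the density by a factor $\exp(-\sum x_l^2)$. Part (i) follows by differentiation, and the degenerate case by continuity. ∎

By Riemann sums and (F1), the exponent may also contain $:\!\cos\alpha\varphi\!:(g)$ with $g\ge0$.

For an axis-parallel rectangle $R$, let $\varphi_R$ be the mean-zero Neumann GFF in $R$ plus an independent constant, uniform on $[0,2j)$. Modulo $2j$, this constant is the total variation limit of Gaussians of large variance. So Lemma 4 applies to $\varphi_R$, for observables that are invariant under adding $2j$. Write $\langle\cdot\rangle_{R,g}$ for its law reweighted by $\exp\big(:\!\cos\alpha\varphi_R\!:(g)\big)$, where $0\le g\in C_c^\infty(R)$.

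**Cutting.** Let $\varphi$ be $\phi$ or $\varphi_R$, and let $R_1,\dots,R_q$ be disjoint rectangles in its domain. Suppose that the weight and the observable involve only the restrictions $\varphi|_{R_i}$, and are unchanged when $2j$ is added to any one of them. *Then replacing these restrictions by independent fields $\varphi_{R_i}$ decreases $\langle\cos\gamma_0\rangle$ and increases $\langle\cosh\gamma_0\rangle$ and $\langle\gamma_0^2\rangle$.*

To see this, first add an independent Gaussian constant on each $R_i$. This increases the covariance. As their variances grow, the means on the $R_i$ become uniform modulo $2j$ and independent of everything else.

Next, let $L_i$ be continuous functionals on $H^1(R_i)$ that vanish on constants. The variance of $\sum L_i(\varphi)$ is $\sup_v\{2\sum L_i(v)-\|v\|_\nabla^2\}$. This supremum increases if $v$ may be chosen separately in each $H^1(R_i)$. So passing to independent Neumann fields again increases the covariance, and Lemma 4 applies.

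**Positivity in a square.** Let $Q$ be a square, and let $\bar\varphi$ be the average of $\varphi_Q$ over $Q$ or over one side. For $g\not\equiv0$,
$$\langle\cos\alpha\bar\varphi\rangle_{Q,g}>0,\qquad \langle\cos r\alpha\bar\varphi\rangle_{Q,g}\ge0\quad(r\in\mathbb Z). \tag{7}$$
Indeed, expand the exponential weight. A product of cosines is a positive combination of cosines, so every term is nonnegative. For $r=1$ the linear term is strictly positive.

### 5.2 The gradient vanishes

Let $S_R=\int_R\partial_1\varphi_R$. Let $g$ increase to $\infty$ locally uniformly on $R$. By Lemma 4, the monotone limits
$$\psi_R(s)=\lim\langle\cos sS_R\rangle_{R,g},\qquad \Lambda_R(s)=\lim\langle\cosh sS_R\rangle_{R,g}$$
exist and do not depend on the sequence. Since $\langle\cosh sS_R\rangle_{R,g}\le e^{\pi s^2|R|}$, the law of $S_R$ converges, with all exponential moments, to a symmetric law $\nu_R$. Let $v_R$ be its variance.

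**Lemma 5.** *For every square $Q$, $v_Q=0$.*

*Proof.* A dilation by $\lambda$ multiplies $S_R$ by $\lambda$ and multiplies the rescaled $g$ by a constant. So $\nu_{\lambda R}$ is $\nu_R$ dilated by $\lambda$.

If rectangles $R_i$ tile $R$, then $S_R=\sum_i\int_{R_i}\partial_1\varphi_R$. Lower $g$ to a function supported inside the $R_i$, cut, and pass to the limit. This gives
$$\psi_R\ge\prod\psi_{R_i},\qquad\Lambda_R\le\prod\Lambda_{R_i},\qquad v_R\le\sum v_{R_i}. \tag{8}$$

*The fourth cumulant $\kappa_4$ of $\nu_R$ vanishes.* Tile $2R$ by four copies of $R$. Then $\psi_R(2s)\ge\psi_R(s)^4$ and $\Lambda_R(2s)\le\Lambda_R(s)^4$. Take logarithms near $s=0$. The quadratic terms cancel. The first inequality gives $16\kappa_4\ge4\kappa_4$, and the second gives $16\kappa_4\le4\kappa_4$.

*The law $\nu_R$ is Gaussian.* Let $S,S'$ be independent with law $\nu_R$. The form
$$\mathcal B(A,A')=\mathbb E\,A(S+S')A'(S-S')$$
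is symmetric, and it is positive semidefinite by Lemma 4(ii). For $A(x)=x^2-2v_R$, we compute $\mathcal B(A,A)=2\kappa_4=0$. By Cauchy–Schwarz,
$$0=\mathcal B(A,\cos(s\,\cdot))=2\big(\psi_R'^2-\psi_R\psi_R''-v_R\psi_R^2\big)(s).$$
Hence $\psi_R(s)=e^{-v_Rs^2/2}$.

*The variance is zero.* Let $Q$ be the unit square and $R=(0,L)\times(0,1)$, with an integer $L\ge2$. Tiling $LQ$ by $L$ copies of $R$ in (8) gives $v_R\ge Lv_Q$.

On the other hand, $S_R$ is the difference of the averages of $\varphi_R$ over the two short sides. Keep a fixed nonzero $g$ in each end square, and cut out these two squares. By (7) and symmetry, $\psi_R(\alpha)\ge c>0$, with $c$ independent of $L$.

Therefore $e^{-\alpha^2Lv_Q/2}\ge c$ for all $L$, which forces $v_Q=0$. ∎

### 5.3 Proof of Theorem D

The weight depends only on $\phi|_K$, hence only on $(t,\phi^{\mathcal N})$. This proves the claim about $\phi^\Omega$.

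Assume first that $b=0$ and all $p_i=0$, and write $\langle\cdot\rangle_n$ for the reweighted law. By Lemma 4,
$$\langle(\phi,v)_\nabla^2\rangle_n\le\|v\|_\nabla^2,\qquad\langle\cosh(\phi,v)_\nabla\rangle_n\le e^{\|v\|_\nabla^2/2}. \tag{9}$$

*Step 1: $\phi^{\mathcal N}\to0$.* By cutting and Lemma 5, $\langle(\int_Q\partial_l\phi)^2\rangle_n\to0$ for every axis-parallel square $Q\subset K$ and $l=1,2$. The Riesz representatives of these functionals span a dense subspace of $\mathcal N$. By (9), $\langle(\phi,v)^2_\nabla\rangle_n\to0$ for all $v\in\mathcal N$.

For $z\in\Omega$, the value $\phi^{\mathcal N}(z)$ is of this form, with $\|v\|_\nabla$ locally bounded in $z$. Dominated convergence gives convergence in $L^2_{\rm loc}(\Omega)$.

*Step 2: $\alpha t_i\to0$ modulo $2\pi$.* Choose disjoint congruent axis-parallel squares $Q_0,\dots,Q_N\subset K_i$. Let $\theta_l$ be $\alpha$ times the average of $\phi$ over $Q_l$. By Step 1, $\theta_l-\alpha t_i\to0$ in probability. So the bounded variable $W=\sum_{l=1}^N\cos(\theta_0-\theta_l)$ tends to $N$. Further reweighting by $e^W$ therefore changes $\langle\cos\theta_0\rangle_n$ by $o(1)$.

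After this reweighting, lower $g_n$ to translates of one fixed $g\not\equiv0$ in $Q_1,\dots,Q_N$, and cut out all $N+1$ squares. We obtain
$$\liminf_n\langle\cos\alpha t_i\rangle_n\ge\frac{\int_{-\pi}^\pi\cos\theta\;P(\theta)^N\,d\theta}{\int_{-\pi}^\pi P(\theta)^N\,d\theta},\qquad P(\theta)=\big\langle e^{\cos(\theta-\theta_1)}\big\rangle_{Q_1,g}.$$
By (7), the positive function $P$ has a cosine series with nonnegative coefficients, and the coefficient of $\cos\theta$ is positive. So $P$ has its unique maximum at $0$, and the right side tends to $1$ as $N\to\infty$.

*Step 3: the weights.* By (9), the laws of $t$ are tight. Their densities are $e^{-\|u_t\|_\nabla^2/2}$ times $2j\mathbb Z^m$-periodic functions. So for any subsequential limit $\nu$, the measure $e^{\|u_t\|_\nabla^2/2}\nu(dt)$ is periodic. By Step 2 it is carried by $2j\mathbb Z^m$, so it is a multiple of counting measure.

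*Step 4: general $b$ and $p$.* Put $s_i=b-jp_i$. The new weight is the old one evaluated at $(t+s,\phi^{\mathcal N})$. So the new law of $(t+s,\phi^{\mathcal N})$ is the old law of $(t,\phi^{\mathcal N})$ reweighted by $e^{(u_t,u_s)_\nabla}$. This factor is uniformly integrable by (9), and the theorem follows. ∎

## 6. A six-vertex model inside the field

Let $\Gamma$ be a finite connected 4-regular plane multigraph with edge set $E$. For $\omega>0$, define a probability measure $\mathbf P_{\Gamma,\omega}$ on $\sigma\in\{\pm1\}^E$ by a product of vertex weights. A vertex has weight:

- $1$ if its four half-edges have the same sign;
- $\omega$ if two consecutive half-edges are $+$ and the other two are $-$;
- $0$ otherwise.

Colour the faces black and white in chessboard fashion. The allowed configurations are those with $\sigma_1-\sigma_2+\sigma_3-\sigma_4=0$ around every vertex. Equivalently, $\sigma_e=n_{\rm black}-n_{\rm white}$ across each edge, for an integer height function $n$ on the faces, unique up to a constant. This is the six-vertex model.

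**Proposition 6.** *Let $\omega=2^{-1/\alpha^2}$. There are sequences of real $g\in C_c^\infty(D)$ and nonnegative $f_e\in C_c^\infty(D)$ along which the law of $(Y(f_e))_{e\in E}$, reweighted by $e^{X(g)}$, converges to $\mathbf P_{\Gamma,\omega}$.*

*Proof.* Draw $\Gamma$ in an open square $B$ with $\overline B\subset D$, using edges made of finitely many horizontal and vertical segments. Let $\Gamma_\delta$ be the open $\delta$-neighbourhood of the drawing in the sup norm. For small $\delta$, the components $K_i$ of $B\setminus\overline{\Gamma_\delta}$ correspond to the faces.

Apply Theorem D with $p_i=1$ on black faces and $p_i=0$ on white faces. In the limit, $b+u_t=jh$, where $h=n_i\in p_i+2\mathbb Z$ on $K_i$. The heights have weight
$$\exp\Big(-\frac\pi{4\alpha^2}\int_\Omega|\nabla h|^2\Big).$$
The integral over $D\setminus\overline B$ involves only the height of the outer face, so it does not affect the law of the height differences. With $w_i$ the harmonic measure of $\partial K_i$ in $\Gamma_\delta$, the remaining part is
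$$\int_{\Gamma_\delta}|\nabla h|^2=\sum_{i<l}c_{il}(n_i-n_l)^2,\qquad c_{il}=-\int_{\Gamma_\delta}\nabla w_i\cdot\nabla w_l\ge0 .$$

*The limit $\delta\to0$.* Rescale by $1/\delta$. In a straight corridor, separation of variables shows that $w_i$ differs from the linear interpolation of its side values by $O(e^{-cr})$, at distance $r\ge1$ from the ends. The same holds for gradients.

Near a vertex or a bend, $w_i$ converges to the bounded harmonic function with the same boundary values in an infinite cross or an infinite L-shaped corridor. The difference vanishes on the sides, so by Caccioppoli's inequality the convergence holds locally in $H^1$.

It follows that $c_{il}\to\infty$ if the faces $i$ and $l$ share an edge. Otherwise the corridor contributions decay exponentially. Then $c_{il}$ tends to $c_*$ times the number of vertices at which $i$ and $l$ are opposite, where $c_*$ is the corresponding integral in the infinite cross.

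By symmetry, the cross maps conformally to the half-plane with its four ends sent to $-1,0,1,\infty$. Hence
$$c_*=\frac1\pi\int_{-1}^0\int_1^\infty\frac{dy\,dx}{(y-x)^2}=\frac{\log2}\pi .$$

Height differences across edges are odd, so with probability tending to one they are all $\pm1$. On that event, consider a vertex. If its four signs agree, opposite faces have equal heights. Otherwise exactly one opposite pair differs by $2$, which costs a factor
$$\exp\Big(-\frac\pi{4\alpha^2}\cdot4c_*\Big)=2^{-1/\alpha^2}.$$
So the law of $\sigma_e=n_{\rm black}-n_{\rm white}$ converges to $\mathbf P_{\Gamma,\omega}$.

*Reading $\sigma_e$ from $Y$.* Fix a straight piece of the corridor of $e$, of fixed length and away from vertices and bends. Let $y\in[0,1]$ be the transversal coordinate, running from white to black. There, with probability tending to one, $\sin\pi h=\sigma_e\sin\pi y+o(1)$.

Let $M(z)=\mathbb E:\!e^{\mathrm i\alpha\phi^\Omega(z)}\!:$, a smooth positive function on $\Omega$. Choose $f_e\ge0$ supported in the part $\frac14\le y\le\frac34$ of this piece, with
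$$f_eM\le C/\delta,\qquad\int f_eM\sin\pi y=1 .$$
Given $(t,\phi^{\mathcal N})$, the mean of $Y(f_e)$ is $\int f_eM\sin\alpha(b+u_t+\phi^{\mathcal N})$. Take first the limit in Theorem D and then $\delta\to0$. These means converge jointly in law to $\mathbf P_{\Gamma,\omega}$.

The conditional variance is at most
$$C\delta^{-2}\iint_{(\operatorname{supp}f_e)^2}\big(e^{\alpha^2G_\Omega(z,w)}-1\big)\,dz\,dw=O(\delta).$$
Here we used $\alpha^2<2$ and the corridor bound $G_\Omega(z,w)\le\log^+(\delta/|z-w|)+Ce^{-c|z-w|/\delta}$. A diagonal sequence finishes the proof. ∎

## 7. Proof of Theorem B

A law on $\{\pm1\}^E$ is a *colour process* (see [ST]) if it arises by sampling a random partition of $E$ and giving the classes independent symmetric signs. These laws form a compact set. The restriction of a colour process to a subset of $E$ is again a colour process.

**Lemma 7.** *Consider a sequence of random vectors $W_e=\sum_k\xi_km_{k,e}$, $e\in E$. Assume the series converge in probability, and that the $m_{k,e}\ge0$ are independent of the i.i.d. symmetric signs $\xi_k$. If the vectors converge in law to a $\{\pm1\}^E$-valued limit, then that limit is a colour process.*

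*Proof.* Convergence of the series forces $\sum_km_{k,e}^2<\infty$ almost surely.

Consider first one coordinate with deterministic coefficients, and suppose $|W|\to1$ in probability. By the Paley–Zygmund inequality, $\sum m_k^2$ stays bounded. By Khintchine's inequality, $\mathbb EW^2$ and $\mathbb EW^4$ then tend to $1$. Since
$$\mathbb EW^4=3\Big(\sum m_k^2\Big)^2-2\sum m_k^4,$$
both $\sum m_k^2$ and $\sum m_k^4$ tend to $1$. So $W-\xi_{k^*}\to0$ in $L^2$, where $k^*$ is the first index of a largest coefficient.

Apply this conditionally on the coefficients. We get $W_e-\xi_{k^*(e)}\to0$ in probability for each $e$. The vector $(\xi_{k^*(e)})_e$ is a colour process, and compactness finishes the proof. ∎

**Proposition 8.** *For every $\omega\in(\frac12,1)$ there is a graph $\Gamma$ such that $\mathbf P_{\Gamma,\omega}$ is not a colour process.*

*Proof.* **Step 1: amplification.** Draw a vertex with half-edges NW, NE, SE, SW. Allow three weights:

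- $\mathsf c$ if all signs agree;
- $\mathsf a$ if the top pair has one sign and the bottom pair has the other;
- $\mathsf b$ if the left pair has one sign and the right pair has the other.

Join $n$ such vertices in a horizontal chain and sum over the internal edges. An unequal left pair propagates unchanged. An equal left pair evolves by the matrix $\left(\begin{smallmatrix}\mathsf c&\mathsf b\\\mathsf b&\mathsf c\end{smallmatrix}\right)$. So the chain acts as a single vertex with
$$\mathsf a'=\mathsf a^n,\qquad\mathsf c'\pm\mathsf b'=(\mathsf c\pm\mathsf b)^n .$$
A vertical stack obeys the same rule with $\mathsf a$ and $\mathsf b$ exchanged.

Start from $(\mathsf a,\mathsf b,\mathsf c)=(\omega,\omega,1)$. Because $1-\omega<\omega$, a long chain has weights proportional to $(\epsilon,\,1-o(\epsilon),\,1)$, with $\epsilon\to0$ as $n\to\infty$.

Now stack $\lfloor x/\epsilon\rfloor$ such chains, where $\sinh x=1$. The weights converge to $(\sinh x,1,\cosh x)=(1,1,\sqrt2)$. Hence some finite planar gadget acts as a vertex with
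$$\mathsf a/\mathsf c\ge0.7,\qquad\mathsf b/\mathsf c\ge0.7. \tag{10}$$

Let $\Gamma_0$ be a large box of $\mathbb Z^2$ with its dangling half-edges joined in consecutive pairs. Let $\Gamma$ be obtained by replacing every vertex with the gadget. The marginal $\mathbf Q$ of $\mathbf P_{\Gamma,\omega}$ on the edges of $\Gamma_0$ is a six-vertex model satisfying (10). Suppose that $\mathbf Q$ is a colour process, with random partition $\Pi$.

**Step 2: a necessary inequality.** Let $\sigma^S$ be $-1$ on an edge set $S$ and $+1$ elsewhere. Then
$$\mathbf Q(\sigma^S)=\mathbb E\big[2^{-|\Pi|}\,\mathbf 1\{S\text{ is a union of classes}\}\big].$$
In particular, every class $S$ that can occur has $\mathbf Q(\sigma^S)>0$, so it has even degree at every vertex.

A simple cycle has no proper nonempty even subgraph. So a simple cycle through a fixed edge $e$ is a union of classes only if it is the class of $e$. For different cycles these events are disjoint, so $\sum_S\mathbf Q(\sigma^S)\le\mathbf Q(\sigma^\emptyset)$. By (10),
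$$\sum_S0.7^{|S|}\le1, \tag{11}$$
where $S$ ranges over the self-avoiding polygons in the box that contain $e$ and turn at every vertex.

**Step 3: (11) fails in a large box.** We use the usual concatenation of self-avoiding bridges. Give a path the weight $0.7^{\rm length}$. Write $\mathsf{R,L,U,D}$ for the four unit steps, and consider the three blocks
$$\mathsf{RU},\qquad\mathsf{RD},\qquad\mathsf{RURULURU}.$$
Their total weight is $2(0.7)^2+0.7^8>1.03$.

Each block is self-avoiding. Its vertices after the first lie strictly to the right of its start and weakly to the left of its end. So concatenations are self-avoiding, and they turn at every vertex. Distinct sequences of blocks give distinct paths, since the letter $\mathsf L$ locates the long blocks.

The $n$-block paths have total weight above $1.03^n$ and only $O(n^2)$ endpoints. So for some $n$, those ending at one point have total weight above $1$. Follow any such path by the up–down mirror image of any such path. This gives a finite family $\mathcal P$ of paths from $(0,0)$ to a point $(q,0)$, with total weight $w>1$, lying in some strip $|y|\le k$.

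Concatenate $N$ members of $\mathcal P$ starting from $(0,0)$, and another $N$ starting from $(0,2k+1)$. Join the left ends by $(\mathsf{ULUR})^k\mathsf U$ and the right ends by $\mathsf R(\mathsf{URUL})^k\mathsf{UL}$, both read upwards.

The results are distinct self-avoiding polygons. They turn at every vertex and contain the edge from $(0,0)$ to $(1,0)$. Their total weight is a fixed positive constant times $w^{2N}$, which exceeds $1$ for large $N$. In a box containing them, this contradicts (11). ∎

**Proof of Theorem B.** Suppose that $Y$ has a compatible decomposition. Reweight by $e^{X(g)}$, for any real $g\in C_c^\infty(D)$. The new measure is equivalent to the old one, so (1) still holds in probability. By compatibility, the signs are still i.i.d., symmetric and independent of the measures.

Multiply by an independent symmetric sign $\xi_0$. For $f_e\ge0$, the vector
$$\xi_0Y(f_e)=\xi_0\,\mu_0(f_e)+\sum_{k\ge1}\xi_0\xi_k\,\mu_k(f_e)$$
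has the form required in Lemma 7.

Let $\omega=2^{-1/\alpha^2}$. The law $\mathbf P_{\Gamma,\omega}$ is invariant under a global sign change. So Proposition 6 and Lemma 7 show that it is a colour process for every $\Gamma$. But $\alpha>1$ gives $\omega\in(\frac12,1)$, which contradicts Proposition 8. ∎
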